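\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\tO}{\tilde O}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\dem}{\operatorname{dem}}
\newcommand{\off}{\operatorname{off}}
\newcommand{\fin}{\operatorname{end}}
\newcommand{\free}{\bar m}
\newcommand{\win}{w_{\rm in}}
\newcommand{\wout}{w_{\rm out}}
\newcommand{\Cover}{\textsc{Cover}}

\title{Augmenting Hypergraph Connectivity in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an algorithm that raises the edge connectivity of a weighted hypergraph to any given target by adding the fewest ordinary edges. It takes the time of poly-logarithmically many max-flows, which is $p^{1+o(1)}$ on a hypergraph of size $p$. The problem has been known to be tractable since Bang-Jensen and Jackson (Math.\ Program.\ '99), but almost-linear time was known only for graphs, and for computing the optimal value when the connectivity has to rise by one (He, Huang, and Saranurak, SODA '24). The same bound holds for connecting a given set of terminals, for element connectivity, and for the corresponding splitting off problem.
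\end{abstract}

\section{Introduction}

In the \emph{hypergraph connectivity augmentation} problem, the input is a hypergraph $H=(V,E)$ with positive integer weights $w$, a set $T\subseteq V$ of $k\ge2$ terminals, and an integer target $\tau\ge1$. For $X\subseteq V$, let $\delta(X)$ be the weight of the hyperedges that are \emph{cut} by $X$, i.e., that meet both $X$ and $V\setminus X$. We call $X$ a \emph{Steiner cut} if it has terminals on both sides. A multiset $F$ of ordinary edges is \emph{feasible} if every Steiner cut has value at least $\tau$ in $H+F$, and the goal is to find a feasible $F$ of minimum size. The classical case is $T=V$.

For graphs, polynomial algorithms go back to Watanabe and Nakamura~\cite{WN87} and Frank~\cite{Fra92}. The $\tO(n^2)$ bound of Bencz\'ur and Karger~\cite{BK00} was improved by Cen, Li, and Panigrahi, first to poly-logarithmically many max-flows~\cite{CLP22a} and then to near-linear time~\cite{CLP22b}. Cen, He, Li, and Panigrahi~\cite{CHLP23} obtained almost-linear time for general $T$.\footnote{The notation $\tO(\cdot)$ suppresses poly-logarithmic factors.}

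Hypergraphs bring a new obstacle. Suppose $H$ is a single unit-weight hyperedge on $k$ terminals, and $\tau=2$. Each terminal lacks only one unit, yet $k-1$ edges are needed rather than $\lceil k/2\rceil$. Cheng~\cite{Che99} solved the problem when the connectivity has to rise by one. Bang-Jensen and Jackson~\cite{BJ99} gave a min-max theorem and a strongly polynomial algorithm for every $\tau$ when $T=V$, and Bencz\'ur and Frank~\cite{BF99} proved a generalization that covers every $T$. Faster algorithms are known for restricted versions. Bencz\'ur~\cite{Ben99} extended his graph algorithms to a relaxation in which one new hyperedge is allowed. He, Huang, and Saranurak~\cite{HHS24} computed, in almost-linear time, the optimal \emph{value} for raising the connectivity by one. To our knowledge, no almost-linear time algorithm was known for general $\tau$, even for $T=V$ and even for the optimal value.\footnote{Augmentation by hyperedges of unrestricted size is a different problem; see~\cite{BCKK24}. Augmentation by ordinary edges with a separate target for each pair of vertices is NP-hard~\cite{CJK10}.}

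Let $p=|V|+\sum_{e\in E}|e|$ be the size of $H$. We assume that all input numbers are polynomially bounded in $p$, and we store parallel edges by their multiplicity. Let $\MF(p)\ge p$ be the time for a max-flow on a directed network with $p$ arcs. As usual, we take $\MF$ to be superadditive, with $\MF(2p)=O(\MF(p))$. All our algorithms are Monte Carlo and succeed with high probability in $p$.

\begin{theorem}\label{thm:main}
The hypergraph connectivity augmentation problem can be solved in $\polylog(p)\cdot\MF(p)$ time.
\end{theorem}

With the max-flow algorithm of Chen et al.~\cite{CKL22}, this is $p^{1+o(1)}$ time. Some use of cut computations is unavoidable: for two terminals, the problem amounts to finding the value of a minimum cut between them.

The theorem also applies to \emph{element connectivity} (see~\cite{Nut09}). There, edges are added between the terminals of a graph, and the terminals must stay connected after the removal of any $\tau-1$ edges and non-terminal vertices. To reduce this to our problem, give every edge at a non-terminal $v$ its own copy of $v$, and join these copies by one hyperedge. The size of the resulting hypergraph is linear in that of the graph.

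Augmentation is closely tied to \emph{splitting off}, introduced by Lov\'asz~\cite{Lov79}. Suppose an external vertex is joined to each terminal $v$ by $m(v)$ ordinary edges. We want to pair up these edges and replace each pair by its shortcut, while keeping the terminals $\tau$-connected. In graphs this is always possible when $\tau\ge2$ and the number of edges is even. In hypergraphs it can fail~\cite{BJ99}, and then our algorithm explains why. Below, $m(X)=\sum_{v\in X\cap T}m(v)$, and $d_F(v)$ is the degree of $v$ in $F$, with loops counted twice.

\begin{theorem}\label{thm:split}
Let $m:T\to\mathbb Z_{\ge0}$ be such that $m(T)$ is even and $\delta(X)+m(X)\ge\tau$ for every Steiner cut $X$. In $\polylog(p)\cdot\MF(p)$ time, we can find one of the following:
\begin{enumerate}
\item[(i)] a feasible $F$ on $T$, possibly with loops, such that $d_F=m$;
\item[(ii)] a set $E^*\subseteq E$ of weight $\tau-1$ such that the number $c$ of components of $H-E^*$ that contain terminals satisfies $c-1>m(T)/2$, together with a feasible $F$ on $T$ that has $c-1$ edges.
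\end{enumerate}
\end{theorem}

Every feasible solution must connect the $c$ components in (ii), and so has at least $c-1$ edges. Hence outcome (ii) rules out outcome (i).

We derive Theorem~\ref{thm:main} from a more general statement. In the \emph{degree-constrained} problem, new edges must join terminals, and each terminal $v$ has a degree bound $\beta(v)$ and a cost $\kappa(v)\ge0$. The cost of $F$ is $\sum_v\kappa(v)d_F(v)$.

\begin{theorem}\label{thm:degree}
In $\polylog(p)\cdot\MF(p)$ time, we can either find a feasible $F$ on $T$ with $d_F\le\beta$ or report that there is none. The output has minimum cost among such solutions. It also has minimum size among all feasible solutions, including those that violate $\beta$ or use non-terminal endpoints.
\end{theorem}

Taking $\beta=\infty$ gives Theorem~\ref{thm:main}. Note that Theorems~\ref{thm:split} and~\ref{thm:degree} prescribe degrees only at terminals, which is no restriction when $T=V$. For graphs, degrees at non-terminals are handled in~\cite{CHLP23}.

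\subsection{Our Techniques}

For $A\subseteq T$, define $f(A)=\min\{\delta(X):X\cap T=A\}$. Call a subset of $T$ \emph{proper} if it is neither empty nor $T$. A proper set $Y$ is \emph{extreme} for $f$ if $f(Z)>f(Y)$ for every nonempty $Z\subsetneq Y$. The extreme sets form a laminar family, and we first compute it.

\begin{theorem}\label{thm:extreme}
The forest of extreme sets of $f$, with the value of $f$ on each of them, can be computed in $\polylog(p)\cdot\MF(p)$ time.
\end{theorem}

The algorithm follows the divide and conquer scheme for graphs in~\cite{CLP22a,CHLP23}, which separates the terminals by their connectivity to a random pivot, using isolating cuts. We show that ties in connectivity can be broken by whole cuts, so the weights need not be perturbed. We also show that hyperedges add little to the total size of the subproblems.

Splitting off then has three phases. The first reaches connectivity $\tau-1$ with the \emph{augmentation chains} of Bencz\'ur and Karger~\cite{BK00}, applied lazily as in~\cite{CLP22a}. We fix the order in which degrees are used up. The moment at which a set stops being extreme is then given by a threshold that can be computed in advance.

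The other two phases deal with the obstacle that is specific to hypergraphs. In graphs, the last unit of connectivity can be gained by random matchings, each of which is valid with constant probability~\cite{CHLP23}. In a hypergraph, a constant fraction of all pairs may be forbidden, so a large random matching is almost never valid. We keep the matching anyway, and use Theorem~\ref{thm:extreme} to discard one pair from each minimal violated set. After $O(\log p)$ rounds, either we are done or \emph{every} remaining pair is forbidden.

In the latter case, the edges chosen so far may be wrong. As in~\cite{BJ99}, we have to undo some of them. We show that one max-flow and one spanning forest identify all the edges to undo, so no further cut computation is needed. If these edges run out, we obtain outcome (ii).

\paragraph{Roadmap.} Section~\ref{sec:extreme} proves Theorem~\ref{thm:extreme}. Section~\ref{sec:split} uses it to prove Theorem~\ref{thm:split}, and Section~\ref{sec:augment} derives Theorem~\ref{thm:degree}.

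\section{Algorithm for Extreme Sets in Hypergraphs}\label{sec:extreme}

The function $\delta$ is symmetric and submodular. So is $f$, as one sees by intersecting and uniting the cuts that attain $f(A)$ and $f(B)$. Every symmetric submodular function satisfies both
\begin{align}
f(A)+f(B)&\ge f(A\cap B)+f(A\cup B),\label{eq:sub}\\
f(A)+f(B)&\ge f(A\setminus B)+f(B\setminus A).\label{eq:posi}
\end{align}
The following facts are standard, and hold for any such function.

\begin{lemma}\label{lem:basic}
The extreme sets form a laminar family. Every proper set $A$ contains an extreme set $Y$ with $f(Y)\le f(A)$.
\end{lemma}
\begin{proof}
If two extreme sets intersect and neither contains the other, they violate~\eqref{eq:posi}. For the second claim, let $Y$ be inclusion-minimal among the nonempty subsets of $A$ that minimize $f$.
\end{proof}

Among the minimum cuts between two disjoint vertex sets, there is a unique inclusion-minimal one on each side. One max-flow on a network with $O(p)$ arcs finds it~\cite{Law73}. We use the isolating cuts lemma~\cite{LP20,AKT21} in its form for hypergraphs~\cite{CQ21,MN21}, and recall the short proof.

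\begin{lemma}[Isolating cuts]\label{lem:iso}
Let $R\subseteq V$ with $|R|\ge2$. For $v\in R$, let $S_v$ be the minimal minimum cut with $S_v\cap R=\{v\}$. These sets are pairwise disjoint, and can all be found in $O(\log|R|)\cdot\MF(p)$ time.
\end{lemma}
\begin{proof}
Number $R$ in binary. For each bit, compute a minimum cut between the two parts of $R$ that it defines. By submodularity, $S_v$ lies on the side of $v$ in each of these cuts. Let $U_v$ be the intersection of these sides. The sets $U_v$ are disjoint, and $S_v$ is found by one flow after contracting $V\setminus U_v$. The contracted hypergraphs have total size $O(p)$.
\end{proof}

For terminals $s\ne t$, let $\lambda(s,t)=\min\{f(Z):t\in Z\subseteq T\setminus\{s\}\}$ be the value of a minimum $s$--$t$ cut. The recursion rests on the next lemma. It extends the non-crossing lemma of~\cite{CLP22a}, in which $U$ consists of all $t$ with $\lambda(s,t)\le\phi$.

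\begin{lemma}\label{lem:noncross}
Let $s\in T$ and let $\phi$ be an integer. Let $U$ be a union of sets $Z\subseteq T\setminus\{s\}$ with $f(Z)\le\phi$, and suppose $U$ contains every terminal $t$ with $\lambda(s,t)<\phi$. Let $C=T\setminus U$. Then every extreme set $Y$ satisfies $Y\subseteq C$, or $Y\cap C=\emptyset$, or $C\subseteq Y$.
\end{lemma}
\begin{proof}
Suppose $Y$ meets both $C$ and $U$, and pick $t\in Y\cap U$. We claim that some $Z\subseteq U$ has $t\in Z$ and $f(Z)=\lambda(s,t)\le\phi$. If $\lambda(s,t)<\phi$, any set attaining $\lambda(s,t)$ will do, since all its members have connectivity less than $\phi$ to $s$. Otherwise $\lambda(s,t)=\phi$, and we take a set that contains $t$ from the union defining $U$.

Since $Y$ meets $C$, the set $Y\cap Z$ is a nonempty strict subset of $Y$. Hence $f(Y\cap Z)>f(Y)$, and~\eqref{eq:sub} gives
\[
f(Y\cup Z)<f(Z)=\lambda(s,t)\le\phi.
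\]
As $t\in Y\cup Z$, this forces $s\in Y\cup Z$. Every terminal $u\notin Y\cup Z$ then has $\lambda(s,u)<\phi$, so it lies in $U$. Thus $C\subseteq Y\cup Z$, and $Z\subseteq U$ gives $C\subseteq Y$.
\end{proof}

To construct $U$, we add a size limit to the cut threshold procedure of Li and Panigrahi~\cite{LP21}. Let $Z_{s,t}\subseteq V$ be the minimal minimum cut that contains $t$ and not $s$. Given $s$, $\phi$, and $\sigma$, call a terminal $t\neq s$ a \emph{target} if $\lambda(s,t)\le\phi$ and $|Z_{s,t}\cap T|\le\sigma$.

\begin{lemma}\label{lem:cover}
There is a procedure $\Cover(s,\phi,\sigma)$ that runs in $\polylog(p)\cdot\MF(p)$ time and lists sets $Z\subseteq T\setminus\{s\}$ with $f(Z)\le\phi$ and $|Z|\le\sigma$. With high probability, their union contains every target.
\end{lemma}
\begin{proof}
Initially, all terminals in $T\setminus\{s\}$ are unmarked. In one trial, choose $j$ uniformly from $\{0,\dots,\lceil\log_2k\rceil\}$, and form $R$ by sampling each unmarked terminal with probability $2^{-j}$. If $R\neq\emptyset$, apply Lemma~\ref{lem:iso} to $R\cup\{s\}$. For each $v\in R$ with $\delta(S_v)\le\phi$ and $|S_v\cap T|\le\sigma$, output $S_v\cap T$ and mark its members.

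Let $v$ be an unmarked target, and let $n_v$ count the unmarked terminals in $Z_{s,v}$. Each of them is a target, since $t\in Z_{s,v}$ implies $Z_{s,t}\subseteq Z_{s,v}$ by submodularity. With probability $\Omega(1/(n_v\log k))$, we have $n_v\le2^j<2n_v$ and $R\cap Z_{s,v}=\{v\}$. In this event $S_v=Z_{s,v}$, so $n_v$ targets get marked. The sets $S_v$ are disjoint, so we may sum over $v$. In expectation, a trial therefore marks an $\Omega(1/\log k)$ fraction of the unmarked targets, and $O(\log^2p)$ trials suffice.
\end{proof}

\subsection{Description of the Algorithm}

If $k\le32$, we evaluate $f$ on all subsets of $T$ and read off the extreme sets. Otherwise, we repeat the following attempt until it succeeds.
\begin{enumerate}
\item Choose distinct terminals $s,t$ uniformly at random, and compute $\phi=\lambda(s,t)$.
\item Let $U$ be the union of the sets listed by $\Cover(s,\phi-1,k)$.
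\item While $|U|<k/16$, add to $U$ the next set listed by $\Cover(s,\phi,k/2)$, if there is one.
\item Declare success if $k/16\le|U|\le15k/16$.
\end{enumerate}
Let $C=T\setminus U$, and compute a cut $X$ with $X\cap T=C$ and $\delta(X)=f(C)$. We recurse on two hypergraphs: $H_1$, in which $V\setminus X$ is contracted to a terminal, and $H_2$, in which $X$ is contracted to a terminal. In both, we delete hyperedges of size one and merge parallel edges of size two.

From the answer for $H_1$, we keep the sets that avoid the new terminal. In the answer for $H_2$, we replace the new terminal by $C$. Let $\mathcal L$ be the union of these two families. It is laminar, because the sets of the first lie in $C$, and those of the second contain or avoid $C$. We return the members of $\mathcal L$ whose value is smaller than that of all their strict subsets in $\mathcal L$. This takes one postorder traversal.

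\subsection{Correctness of the Algorithm}

\begin{lemma}\label{lem:correct}
If all calls to \Cover{} are correct, then the algorithm returns exactly the extreme sets of $f$, with their values.
\end{lemma}

We first check that contraction loses no information about $f$.

\begin{lemma}\label{lem:contract}
The function $f$ of $H_1$ is obtained from that of $H$ by treating $U$ as a single element. The same holds for $H_2$ and $C$.
\end{lemma}
\begin{proof}
Let $A\subseteq C$, and let $W$ attain $f(A)$ in $H$. Since $(W\cup X)\cap T=C$, we have $\delta(W\cup X)\ge\delta(X)$, and so $\delta(W\cap X)\le\delta(W)$. Thus $f(A)$ is attained by a subset of $X$, which is also a cut in $H_1$. Contraction cannot lower a minimum cut value, so $f(A)$ is preserved. Sets that contain $U$ follow by symmetry. For $H_2$, exchange $X$ with its complement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
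We use induction on $k$. By Lemma~\ref{lem:contract}, the members of $\mathcal L$ carry their correct values. The set $U$ meets the hypotheses of Lemma~\ref{lem:noncross}, so every extreme set $Y$ lies in $C$, avoids $C$, or contains $C$. In the first case $Y$ is extreme in $H_1$. In the other two it is extreme in $H_2$, since contraction only removes subsets from the comparison. Hence $\mathcal L$ contains all extreme sets. These survive the final traversal, and by Lemma~\ref{lem:basic} no other set does.
\end{proof}

\subsection{Running Time Analysis of the Algorithm}

The first lemma adapts the random pivot argument of Abboud, Krauthgamer, and Trabelsi~\cite{AKT20}.

\begin{lemma}\label{lem:balance}
For $k>32$, at least a quarter of the choices of $(s,t)$ lead to success, provided that the calls to \Cover{} are correct.
\end{lemma}
\begin{proof}
Call $t$ \emph{small} for $s$ if $|Z_{s,t}\cap T|\le k/2$. The sets $Z_{s,t}$ and $Z_{t,s}$ are disjoint, so on average over $s$, at least $(k-1)/2$ terminals are small. Sort them by $\lambda(s,\cdot)$, and discard the first and the last $\ell=\lceil k/16\rceil$. On average, at least $(k-1)/2-2\ell\ge(k-1)/4$ terminals remain.

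Suppose $t$ is one of them. The last $\ell$ small terminals have connectivity at least $\phi$ to $s$, so $|U|\le15k/16$ after step~2. The first $\ell$ are targets in step~3, so $|U|$ reaches $k/16$. If step~3 adds any set, it ends with $|U|<k/16+k/2$.
\end{proof}

Each subproblem has fewer than $31/32$ times as many terminals as its parent, so the recursion has depth $O(\log k)$. One hyperedge can appear in many subproblems, but the total size stays small.

\begin{lemma}\label{lem:size}
The subproblems at any one depth have total size $O(p+k\log^2k)$.
\end{lemma}
\begin{proof}
The terminal counts of the two children satisfy $(k_1-2)+(k_2-2)=k-2$, and both are at least three. Hence there are at most $k$ subproblems at each depth. Each has $O(\log k)$ contracted vertices, and each original vertex lies in at most one of them.

A hyperedge that is not cut by $X$ passes to one child only. A hyperedge with $r_1\ge1$ vertices in $X$ and $r_2\ge1$ outside becomes two hyperedges, of sizes $r_1+1$ and $r_2+1$. In both cases, the sum of $|e|-2$ is unchanged. Since $|e|\le3(|e|-2)$ for $|e|\ge3$, the hyperedges of size at least three have total size at most $3p$.

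Now consider edges of size two. The number of hyperedges at an original vertex never grows, so at most $p$ of these edges have an original endpoint. The others join two contracted vertices, and each subproblem has $O(\log^2k)$ of those.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
We choose all numbers of repetitions in terms of the original size $p$. By Lemmas~\ref{lem:cover} and~\ref{lem:balance} and a union bound, with high probability all calls to \Cover{} are correct and every subproblem needs $O(\log p)$ attempts. Each subproblem has size $O(p)$, and by Lemma~\ref{lem:size} their total size is $\tO(p)$. The time bound follows from the superadditivity of $\MF$, and correctness from Lemma~\ref{lem:correct}.
\end{proof}

\section{Splitting Off on Extreme Sets}\label{sec:split}

In this section we prove Theorem~\ref{thm:split}. Place $m(v)$ \emph{tokens} at each terminal $v$. We build a multigraph $F$ on $T$, in which each edge uses one token at each of its ends. Let $\free=m-d_F$ count the \emph{free} tokens, and let $N=\free(T)$, which is always even.

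Write $\delta_F$ for the cut function of $F$, and let $g=f+\delta_F$. Since $F$ lives on $T$, the function $g$ plays the role of $f$ for $H+F$. We call $F$ \emph{safe} if
\begin{equation}\label{eq:safe}
g(A)+\free(A)\ge\tau\qquad\text{for every proper set }A.
\end{equation}
The empty graph is safe by hypothesis, and a safe graph with no free tokens is feasible. We keep $F$ safe through three phases:
\begin{enumerate}
\item Add augmentation chains until $g\ge\tau-1$ on all proper sets.
\item Add random matchings until no two free tokens can be joined safely.
\item Exchange edges of $F$ to use up the remaining tokens, or reach outcome (ii).
\end{enumerate}

\subsection{Augmentation Chains}

\begin{lemma}\label{lem:phase1}
Given the extreme sets of $f$ and their values, we can find in $O(k\log k)$ time a safe $F$, with $O(k)$ distinct edges, such that $g\ge\tau-1$ on all proper sets.
\end{lemma}

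The \emph{demand} of a set $Y$ is $\rho(Y)=\tau-g(Y)$. Let $\mu$ be the minimum of $g$ over proper sets, and suppose $\mu\le\tau-2$. List the maximal extreme sets of $g$ that have demand at least two as $X_1,\dots,X_r$. These sets are disjoint, and they include every extreme set of value $\mu$. Both a minimizer of $g$ and its complement contain such a set, so we can order the list so that $g(X_1)=g(X_r)=\mu$ with $r\ge2$.

A \emph{chain} $P$ has one edge between $X_i$ and $X_{i+1}$ for each $i<r$. The ends of its edges in $X_i$ are the \emph{ports} of $X_i$. One \emph{round} adds a chain to $F$. The next lemma is due to Bencz\'ur and Karger~\cite{BK00} for graphs. We give a proof that uses only symmetry and submodularity.

\begin{lemma}\label{lem:chain}
Let $g'=g+\delta_P$. Every extreme set of $g'$ is extreme for $g$ and contains no edge of $P$. The minimum of $g'$ over proper sets is $\mu+1$, and each of $X_1$ and $X_r$ contains an extreme set of $g'$ with this value.
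\end{lemma}
\begin{proof}
Let $X$ be extreme for $g'$. If $X$ contains no edge of $P$, then $\delta_P(Z)\le\delta_P(X)$ for all $Z\subseteq X$, and so $X$ is extreme for $g$. Suppose then that $X$ contains both ends of an edge of $P$. In this case $X$ lies in no $X_i$, and by laminarity it is not extreme for $g$.

Suppose $X$ contains some, but not all, of $X_i$. Then $g(X_i\setminus X)>g(X_i)$, so~\eqref{eq:posi} gives $g(X\setminus X_i)\le g(X)-1$. Since $X$ is extreme for $g'$, we need $\delta_P(X\setminus X_i)\ge\delta_P(X)+2$. This means that two edges of $P$ meet $X_i$, and that both lie inside $X$. It follows that $X$ contains all or none of the ports of each listed set. It also follows that if $X$ contains the port of $X_1$, then it contains $X_1$, and likewise for $X_r$.

By Lemma~\ref{lem:basic}, some $Y\subsetneq X$ is extreme for $g$ and has $g(Y)\le g(X)$. This set meets at most one $X_i$, so $\delta_P(Y)\le2$. From $g'(X)<g'(Y)$ we get $\delta_P(X)\le1$. Walk along the chain in both directions from a port in $X$. At most one of the two walks leaves $X$, so we may assume that $X_1\subsetneq X$. Then
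\[
\mu\le g(X)\le g'(X)<g'(X_1)=\mu+1.
\]
Hence $g(X)=\mu$ and $\delta_P(X)=0$, and the latter implies that $X$ contains all ports. But $T\setminus X$ also has value $\mu$, so it contains a listed set. This contradiction proves the first claim.

An extreme set of $g'$ with $g$-value $\mu$ is therefore a listed set, and its value has increased. So the minimum of $g'$ is at least $\mu+1$. The rest follows from $g'(X_1)=g'(X_r)=\mu+1$ and Lemma~\ref{lem:basic}.
\end{proof}

By induction, every extreme set $Y$ of the current function $g$ is extreme for $f$ and contains no edge of $F$. Therefore
\[
g(Y)+\free(Y)=f(Y)+m(Y)\ge\tau.
\]
This shows that each listed set has two free tokens for the next round. With Lemma~\ref{lem:basic}, it also shows that $F$ stays safe. It remains to simulate the rounds without performing them one at a time.

\paragraph{A fixed order of the tokens.}
Order $T$ so that each extreme set of $f$ is contiguous, and number the tokens in this order. In each round, $X_1$ and $X_r$ use their first free token. Every other listed set uses its first two free tokens, the first for the edge to its predecessor and the second for the edge to its successor. Each listed set lies inside a listed set of the previous round, so its used tokens always form a prefix of its tokens.

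For an extreme set $Y$ of $f$, let $\off(Y)$ be the number of tokens at the terminals that precede $Y$. Define
\begin{gather*}
\dem(Y)=\tau-f(Y),\qquad \fin(Y)=\off(Y)+\dem(Y),\\
\theta(Y)=\max\bigl(\{1\}\cup\{\dem(Z):Z\subsetneq Y\text{ is extreme for }f,\ \fin(Z)\ge\fin(Y)\}\bigr).
\end{gather*}
These numbers do not depend on $F$. To compute all thresholds $\theta(Y)$ in $O(k\log k)$ time, insert the sets in decreasing order of $\fin$ into a range-maximum tree indexed by preorder position.

\begin{lemma}\label{lem:theta}
Let $X$ be listed in some round, and let $Y\subseteq X$ be extreme for $f$. After this round, $Y$ is an extreme set of $g$ with demand at least two if and only if $\rho(Y)>\theta(Y)$.
\end{lemma}
\begin{proof}
Both conditions require $\rho(Y)\ge2$, so assume this. No edge of $F$ lies inside $X$. Hence the demand of an extreme set $Z\subseteq X$ of $f$ is $\dem(Z)$ minus its number of used tokens. Let $\pi$ be $\off(Y)$ plus the number of used tokens in $Y$, so that $\rho(Y)=\fin(Y)-\pi$.

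An extreme set $Z\subsetneq Y$ of $f$ has $\min\{m(Z),\max\{0,\pi-\off(Z)\}\}$ used tokens. Therefore
\[
\rho(Z)=\max\bigl\{\dem(Z)-m(Z),\ \min\{\dem(Z),\ \fin(Z)-\pi\}\bigr\}.
\]
The first term is at most zero. So $\rho(Z)\ge\rho(Y)$ holds exactly when $\dem(Z)\ge\rho(Y)$ and $\fin(Z)\ge\fin(Y)$. All extreme sets of $g$ are extreme for $f$, so by Lemma~\ref{lem:basic}, $Y$ fails to be extreme for $g$ exactly when such a $Z$ exists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase1}]
A set $X$ stays in the list as long as $\rho(X)>\theta(X)$. When this fails, we replace $X$ by its maximal descendants that pass the test of Lemma~\ref{lem:theta}, found by a top-down search. Each test takes constant time, given the number of used tokens in $X$. These searches visit each node of the forest at most once in total. When $X_1$ or $X_r$ is replaced, we put a replacement of largest demand at that end of the list. By Lemma~\ref{lem:chain}, this maintains the required order until the last round.

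While a set is listed, it uses the same number of tokens in every round. So we store only its round of entry and its number of used tokens at that time. A binary search then gives the next round in which it leaves the list or one of its ports moves to another terminal. We keep these events in a priority queue. For each pair of consecutive listed sets, we store their current edge and the round in which it first appeared. When that edge changes, we output it with its accumulated multiplicity.

Each set enters and leaves the list at most once. A port moves away from a terminal only if the last token of that terminal is used in that round or the previous one, so there are $O(k)$ moves. Each entry, departure, or move changes $O(1)$ edges and takes $O(\log k)$ time.
\end{proof}

\subsection{Random Matchings}

Now $g\ge\tau-1$ on all proper sets. Call a proper set \emph{tight} if its value is $\tau-1$. Safety now means that every tight set holds a free token. In particular, we can add loops until each terminal has at most two free tokens, so that $N\le2k$.

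A pair of free tokens is \emph{blocked} if some tight set holds these two free tokens and no others. We call this set a \emph{witness}. If $N=2$, the only pair is not blocked, because the complement of a witness would be a tight set with no free token.

\begin{lemma}\label{lem:phase2}
In $\polylog(p)\cdot\MF(p)$ time, we can extend $F$ to a safe graph such that either $N=0$, or $N\ge4$ and every pair of free tokens is blocked.
\end{lemma}

We run $O(\log p)$ rounds of the following form. Choose a uniformly random perfect matching $M$ of the free tokens, viewed as a set of edges and loops. Apply Theorem~\ref{thm:extreme} to $H+F+M$, and let $B_1,\dots,B_j$ be the extreme sets of $g+\delta_M$ that have value $\tau-1$. They are disjoint, since they have equal values. Each $B_i$ is tight for $g$ and has $\delta_M(B_i)=0$, so it holds at least one whole pair of $M$. Discard one pair from each $B_i$, and add the rest of $M$ to $F$.

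\begin{lemma}\label{lem:round}
A round keeps $F$ safe, and adds at least half of the unblocked pairs of $M$.
\end{lemma}
\begin{proof}
Suppose a set $A$ is tight after the round and holds no free token. No discarded pair meets $A$, so $A$ has value $\tau-1$ for $g+\delta_M$, where $g$ is the function before the round. By Lemma~\ref{lem:basic}, $A$ contains some $B_i$. But $B_i$ holds a discarded pair, a contradiction.

Next, consider a blocked pair of $M$. Its witness has $\delta_M=0$, so it contains some $B_i$, and this $B_i$ holds that pair and no other. Conversely, if $B_i$ holds a single pair, then that pair is blocked. So an unblocked pair is discarded only from a set $B_i$ that holds at least two pairs, all of them unblocked.
\end{proof}

To measure progress, we view the blocked pairs as a graph on the free tokens.

\begin{lemma}\label{lem:clique}
If a token has at least three neighbors in the graph of blocked pairs, then its connected component is a clique.
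\end{lemma}
\begin{proof}
Let $t_1,t_2,t_3$ be distinct neighbors of $t$, with witnesses $A_1,A_2,A_3$. Both $A_1\cap A_2$ and $B=A_1\cup A_2$ hold $t$ and miss $t_3$, so they are proper, and~\eqref{eq:sub} shows that $B$ is tight. Both $B\setminus A_3$ and $A_3\setminus B$ are proper, so~\eqref{eq:posi} shows that $B\setminus A_3$ is tight. This set is a witness for $\{t_1,t_2\}$.

Thus $t$ and its neighbors form a clique. Each member of the clique has at least three neighbors, so the same argument applies to it. Hence no member has a neighbor outside the clique.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase2}]
Let $K$ be a largest clique of blocked pairs, and let $q=N-|K|$. The conclusion of the lemma holds when $q=0$.

We claim that each free token $t\notin K$ forms an unblocked pair with at least a third of the other free tokens. For $N=2$, this was noted above. If $N\ge4$ and $t$ has at most two neighbors, it holds because $N-3\ge(N-1)/3$. Otherwise, by Lemma~\ref{lem:clique}, the component of $t$ is a clique. This clique is disjoint from $K$ and no larger than $K$, so it has at most $N/2$ tokens.

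In expectation, $M$ therefore has at least $q/6$ unblocked pairs, and by Lemma~\ref{lem:round} at least $q/12$ are added. Each uses a token outside $K$. The tokens of $K$ that stay free are still pairwise blocked, because no added edge meets their witnesses. So a round reduces $q$ by at least $q/12$ in expectation, and never increases it. After $O(\log p)$ rounds, $q=0$ with high probability. Throughout, $H+F+M$ has size $O(p)$, which gives the time bound.
\end{proof}

\subsection{Exchanging Edges}

If $N=0$, we have outcome (i). Otherwise, we show that one set of hyperedges accounts for all blocked pairs.

\begin{lemma}\label{lem:structure}
Suppose $F$ is safe, $g\ge\tau-1$ on proper sets, $N\ge4$, and all pairs are blocked. Then one max-flow finds a set $E^*\subseteq E$ of weight $\tau-1$ with the following property:
\begin{equation}\tag{$*$}\label{eq:star}
\text{each component of $(H+F)-E^*$ that contains a terminal holds exactly one free token.}
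\end{equation}
\end{lemma}
\begin{proof}
In this proof, $\delta$ refers to $H+F$. For each pair of free tokens, fix a minimum cut that separates the pair from the other free tokens. Its value is $\tau-1$, since the pair is blocked. We show that all these cuts cut the same hyperedges.

Take four free tokens $t_0,\dots,t_3$, and let $W_i$ be the cut for $\{t_0,t_i\}$. Label each vertex by its membership in $W_1,W_2,W_3$. The four tokens have labels $111$, $100$, $010$, and $001$. Let $V_j$ be the set of vertices with the same label as $t_j$. These are four disjoint Steiner cuts.

Suppose a hyperedge is cut by exactly $a$ of the sets $V_j$. Then it is cut by at least $\min\{a,3\}$ of the sets $W_i$. Indeed, for $a=1$ it has vertices with different labels. For $a\ge2$, note that any two of the four labels differ in two coordinates, and no three of them agree in any coordinate. Let $E^*$ be the set of hyperedges that meet all four sets $V_j$. Then
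\[
4(\tau-1)\le\sum_{j=0}^3\delta(V_j)\le\sum_{i=1}^3\delta(W_i)+w(E^*)=3(\tau-1)+w(E^*).
\]
So $w(E^*)\ge\tau-1$. Each $W_i$ cuts all of $E^*$ and has value $\tau-1$, so it cuts exactly $E^*$. Thus two pairs that share a token give the same set $E^*$, and consequently all pairs do. One max-flow finds this set. It contains no edge of $F$, since its members have at least four vertices.

Any two free tokens are separated by one of our cuts, so they lie in different components of $(H+F)-E^*$. Finally, a component that contains a terminal is a Steiner cut of value at most $\tau-1$. By safety, it holds a free token.
\end{proof}

From now on we fix $E^*$, and rely only on safety and~\eqref{eq:star}. Let $K_1,\dots,K_N$ be the components in~\eqref{eq:star}. Let $t_i$ denote both the free token of $K_i$ and the terminal that holds it. A copy of an edge of $F$ is \emph{spare} if its ends remain connected in $(H+F)-E^*$ when it is removed. In particular, loops are spare.

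\begin{lemma}\label{lem:exchange}
Suppose $F$ is safe, \eqref{eq:star} holds, and $N\ge4$. Let $ab$ be a spare edge in $K_1$. Replacing $ab$ by the two edges $at_2$ and $bt_3$ keeps $F$ safe, preserves~\eqref{eq:star}, and decreases $N$ by two.
\end{lemma}

The proof is a counting argument, for which we need some notation. Fix a Steiner cut $X$. Let $\win$ be the weight of the hyperedges of $E^*$ that lie inside $X$, and let $\wout$ be the weight of those disjoint from $X$. Let $h_i$ be the weight of the hyperedges of $(H+F)-E^*$ that lie in $K_i$ and are cut by $X$. Let $y_i=h_i+\free(X\cap K_i)$, so that $y_i\in\{h_i,h_i+1\}$. Then
\begin{equation}\label{eq:count}
\delta_{H+F}(X)\ge\tau-1-\win-\wout+\sum_ih_i.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose $F$ is safe, \eqref{eq:star} holds, and $N\ge2$.
\begin{enumerate}
\item[(a)] If $K_i\cap X$ contains a terminal, then $y_i\ge\wout+1$.
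\item[(b)] If $K_i\setminus X$ contains a terminal, then $h_i\ge\win$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), $K_i\cap X$ is a Steiner cut of value at most $h_i+\tau-1-\wout$. In (b), $K_i\setminus X$ is a Steiner cut of value at most $h_i+\tau-1-\win$, and it holds at most one free token. Both claims now follow from~\eqref{eq:safe}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Since $ab$ is spare, the exchange merges $K_1,K_2,K_3$ into one component, whose only free token is $t_1$. The other components do not change. It remains to check safety.

Let $X$ be a Steiner cut, and let $i_F(X)$ count the edges of $F$ that lie inside $X$, including loops. We have
\[
\delta_{H+F}(X)+\free(X)=\delta_H(X)+m(X)-2i_F(X).
\]
The exchange raises $i_F(X)$ by at most one, and up to symmetry it does so only in the two cases below. In each case we show that $\sum_iy_i\ge\win+\wout+3$ before the exchange. By~\eqref{eq:count}, this gives $\delta_{H+F}(X)+\free(X)\ge\tau+2$, as required.

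\emph{Case 1: $a,t_2\in X$ and $b\notin X$.} Lemma~\ref{lem:local}(a) gives $y_2\ge\wout+1$. The cut $X$ separates the ends of the spare edge $ab$, so $y_1\ge h_1\ge2$. This suffices if $\win=0$. If $\win\ge1$, then Lemma~\ref{lem:local} gives $y_i\ge1$ for every $i$, and also $y_1\ge\win$. Hence $y_1+y_2+y_3+y_4\ge\win+\wout+3$.

\emph{Case 2: $a,b,t_2,t_3\in X$.} Part (a) of Lemma~\ref{lem:local} applies to $K_1,K_2,K_3$. We claim that part (b) applies to some $K_j$, and part (a) to three components other than $K_j$. If $t_4\notin X$, take $j=4$. Otherwise, part (a) applies to $K_4$ too, and we take any $K_j$ that has a terminal outside $X$. Thus $\sum_iy_i\ge\win+3(\wout+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Apply Theorem~\ref{thm:extreme} and Lemmas~\ref{lem:phase1} and~\ref{lem:phase2}. If $N=0$, we are done. Otherwise, compute $E^*$ by Lemma~\ref{lem:structure}. Contract the $c$ components of $H-E^*$ that contain terminals, and choose a spanning forest of $F$ on the resulting $c$ nodes. Every edge copy outside the forest is spare.

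While $N\ge4$ and such a copy exists, apply Lemma~\ref{lem:exchange} to it, numbering the components so that it lies in $K_1$. Put the two new edges in the forest. The copies outside the forest remain spare. There are at most $k$ exchanges, and with a union-find structure each takes $O(\log k)$ time.

Suppose we reach $N=2$. We add the edge $t_1t_2$. A Steiner cut that separates $t_1$ from $t_2$ had value at least $\tau-1$ by safety, and gains one. Any other Steiner cut has no free token on one of its sides, so its value is already at least $\tau$. This is outcome (i).

Otherwise, we stop with $N\ge4$ and with $F$ equal to the forest. The forest has $N$ trees, so $|F|=c-N$, and
\[
m(T)=2|F|+N=2c-N<2(c-1).
\]
We add a path through $t_1,\dots,t_N$, which brings the number of edges to $c-1$. As before, only a Steiner cut $X$ with $t_i\in X$ and $t_j\notin X$ for some $i,j$ needs checking. Before the path is added, Lemma~\ref{lem:local} gives $h_i\ge\wout$ and $h_j\ge\win$, so $X$ has value at least $\tau-1$ by~\eqref{eq:count}. The path adds at least one. This is outcome (ii).
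\end{proof}

\section{Augmentation from Splitting Off}\label{sec:augment}

It remains to choose the degrees $m$. We use the standard greedy algorithm on the extreme sets (cf.~\cite{Fra92,BK00}), with one more constraint at the root. For an integer $\gamma\ge0$, consider the system
\begin{equation}\label{eq:system}
0\le m\le\beta,\qquad m(Y)\ge\tau-f(Y)\ \text{ for every extreme set }Y,\qquad m(T)\ge2\gamma.
\end{equation}
The degree vector of every degree-constrained solution with at least $\gamma$ edges satisfies it.

Start with $m=0$. Visit the extreme sets in postorder, and visit $T$ last. While the constraint of the current set is violated, increase $m(v)$ for a cheapest terminal $v$ in the set that has $m(v)<\beta(v)$. If there is no such terminal, the algorithm fails. Each increase can be continued until the terminal is full or the constraint is met, so with mergeable heaps this takes $O(k\log k)$ time. Let $\alpha$ be the value of $m(T)$ just before $T$ is visited. It does not depend on $\gamma$, and the final vector has $m(T)=\max\{\alpha,2\gamma\}$.

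\begin{lemma}\label{lem:greedy}
If~\eqref{eq:system} has an integer solution, then the greedy algorithm finds one of minimum cost. Moreover, every feasible $F$, with arbitrary endpoints and degrees, has at least $\alpha/2$ edges.
\end{lemma}
\begin{proof}
We show that some optimal solution $m^*$ satisfies $m^*\ge m$ at all times. Suppose this holds while the constraint of the current set $Y$ is violated. Then some $u\in Y$ has $m^*(u)>m(u)$. So $u$ is available, and the algorithm does not fail. It raises some $v\in Y$ with $\kappa(v)\le\kappa(u)$. If $m^*(v)=m(v)$ before this unit increase, move one unit of $m^*$ from $u$ to $v$. This does not increase the cost, and does not affect sets that contain or avoid $Y$. The sets strictly inside $Y$ are already satisfied by $m$. So $m^*$ is still optimal, and the invariant is preserved. Since costs are nonnegative, the final $m$ is optimal.

For the second claim, let $Y_1,\dots,Y_j$ be the maximal extreme sets at which the algorithm increased $m$. They are disjoint, and $\alpha=\sum_i(\tau-f(Y_i))$. Let $X_i$ be the minimal cut that attains $f(Y_i)$. By~\eqref{eq:posi} applied to $\delta$, the set $X_i\setminus X_{i'}$ also attains $f(Y_i)$ for $i'\ne i$. Hence the sets $X_i$ are disjoint. A feasible $F$ has at least $\tau-f(Y_i)$ edge ends in each $X_i$, so $2|F|\ge\alpha$.
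\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Compute the extreme sets, and run the greedy algorithm with $\gamma=\lceil\alpha/2\rceil$. Since $\gamma$ is a lower bound on the size of a feasible solution, a failure means that the instance is infeasible. Otherwise $m(T)=2\gamma$, and by Lemma~\ref{lem:basic} the vector $m$ meets the hypothesis of Theorem~\ref{thm:split}. We apply that theorem.

If we get outcome (ii), then the smallest feasible solution has exactly $c-1$ edges, where $c-1>\gamma$. We set $\gamma=c-1$ and repeat both steps. Again, a failure of the greedy algorithm means that the instance is infeasible. Outcome (ii) cannot occur a second time, since it would prove a lower bound larger than $c-1$.

So, unless the instance is infeasible, we obtain a feasible $F$ with $d_F=m\le\beta$ and $|F|=\gamma$. Here $\gamma$ is a lower bound on the size of every feasible solution. Hence $F$ has minimum size, and in particular it has no loops. The degree vector of every degree-constrained solution satisfies~\eqref{eq:system}, so $F$ has minimum cost by Lemma~\ref{lem:greedy}. The running time is dominated by one application of Theorem~\ref{thm:extreme} and at most two of Theorem~\ref{thm:split}.
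\end{proof}

\end{document}
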